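\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{Th}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\eff{_{\rm eff}}
\def\trans{^{\rm T}}
\def\pr{{\rm pr}}
\def\eps{\epsilon}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cU{{\cal U}}
\def\T{{\bf T}}
\allowdisplaybreaks

\title{A Short Proof of Efficiency for Dimension Reduction\\ with Censored Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao, Ma and Lu introduced a kernel estimating equation for the general index model under right censoring. Their main theorem states that its solution is root-$n$ consistent, asymptotically normal and semiparametrically efficient. We give a short, self-contained proof for the same estimator, kernels and bandwidths. The estimating function is replaced by a polynomial in the empirical measure, and one counting argument bounds the terms of every degree. The result is a single expansion, valid on the whole parameter space, from which consistency and efficiency both follow. The estimating function is never differentiated in the parameter, and no convergence rate is needed for the estimated gradient of the hazard.
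\end{abstract}

\section{Introduction}

In the model of Cox (1972), covariates act on survival through one linear combination and a prescribed link. The general index model keeps the linear summaries and drops the link. For an event time $T$ and covariates $X\in\mathbb R^p$, it assumes only that
\begin{equation}\label{eq:model}
\pr(T\le t\mid X)=\pr(T\le t\mid\beta_0\trans X),\qquad t>0,
\end{equation}
for a $p\times d$ matrix $\beta_0$ with $d<p$. Methods for censored data include those of Li, Wang and Chen (1999), Xia, Zhang and Xu (2010) and Huang and Chan (2020). Zhao, Ma and Lu (2017), henceforth ZML, found the efficient score and replaced its unknown functions by kernel estimators. Their Theorem 2 states that the root of the resulting equation attains the efficiency bound. Sun, Zhu, Wang and Zeng (2019) study closely related equations, assuming uniform rates for some of the estimated functions.

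The proof of ZML works component by component. It derives six convergence rates from a long series of bias and variance calculations, analyzes the Jacobian of the estimating function, and splits the value at $\beta_0$ into four terms. Two steps also need further argument. The rates for the hazard and its gradient are computed pointwise but used uniformly, and in the second of the four terms a factor depending on the whole sample is taken outside a centered sum.

We treat the estimating function as a whole, which shortens the proof in three ways. 1) After its reciprocals are expanded in geometric series, all its terms have the same shape: one observation is joined to several others by kernels. One moment bound therefore replaces the separate stochastic calculations. 2) All smoothing biases, including those at the boundary, come from one Taylor expansion. 3) The error is measured against $n^{-1/2}+|\beta-\beta_0|$ on the whole parameter space, so neither a Jacobian nor a preliminary rate for the estimator is required. The only external tools are Bernstein's inequality, the central limit theorem, the elementary moment formulas for counting process martingales and, for the existence of a root, Brouwer's theorem.

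The devices we combine are known. Expansion in the empirical measure goes back to von Mises (1947), and moment bounds that count repeated indices appear in Serfling (1980, Chapter 6). Cattaneo, Crump and Jansson (2013) showed the importance of the mean of the quadratic term when bandwidths are small. Liu, Li, Gu and Liu (2026) use a Neumann series and cycle counting to study higher-order influence functions. The scaling of the error follows Huber (1967) and Pakes and Pollard (1989). The estimator and the efficient score are due to ZML.

Section \ref{sec:method} writes the estimating function as a functional of the empirical measure. Section \ref{sec:asym} gives the conditions, explains how those of ZML are read, and states the results. Section \ref{sec:discuss} comments on their scope. The Appendix contains all proofs.

\section{Methodology Development}\label{sec:method}

Let the censoring time $C$ be independent of $T$ given $X$, and let follow-up end at $\tau<\infty$, so that $C\le\tau$. We observe $n$ independent copies of $O=(X,Z,\Delta)$, where $Z=\min(T,C)$ and $\Delta=I(T\le C)$. Write $P$ for the law of $O$, $P_n$ for the empirical measure, $D=P_n-P$, and $Qf=\int f\,dQ$.

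The upper $d\times d$ block of $\beta$ is fixed at the identity. Let $\theta$ be the vectorized lower block of $\beta-\beta_0$, and let $W$ consist of the last $p-d$ coordinates of $X$. Put $U=\beta\trans X$, $U_0=\beta_0\trans X$, $Y(t)=I(Z\ge t)$ and $N(t)=\Delta I(Z\le t)$. Under (\ref{eq:model}) the hazard of $T$ given $X$ has the form $\lambda_0(t,U_0)$, and $dM(t)=dN(t)-Y(t)\lambda_0(t,U_0)dt$ defines a martingale. With $f_\beta$ the density of $U$, define
\begin{gather*}
R(t,u)=f_\beta(u)E\{Y(t)\mid U=u\},\qquad m(t,u)=E(W\mid U=u,Z\ge t),\\
\lambda(t,u)=E\{\lambda_0(t,U_0)\mid U=u,Z\ge t\}.
\end{gather*}
These functions depend on $\beta$, and $R\lambda$ is the density of $(Z,U)$ on $\{\Delta=1\}$. Let $\partial$ denote the gradient in $u$, and put $g=\partial\lambda/\lambda$ and $g_0=\partial\lambda_0/\lambda_0$. Omitted arguments are $(Z,U)$ next to $\Delta$, and $(t,U)$ inside a time integral. Since $E\{Y(t)(W-m)\mid U\}=0$, every bounded function $a(t,u)$ satisfies
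\begin{equation}\label{eq:key}
P\{\Delta a\otimes(W-m)\}=P\int_0^\tau a\otimes(W-m)\,Y(t)\{\lambda_0(t,U_0)-\lambda_0(t,U)\}\,dt.
\end{equation}

\begin{Pro}[ZML]\label{pro:score}
With all functions taken at $\beta_0$, the efficient score and its variance are
\[
S\eff=\int_0^\tau g_0\otimes(W-m)\,dM,\qquad
\Sigma=E(S\eff^{\otimes2})=P\int_0^\tau\{g_0\otimes(W-m)\}^{\otimes2}Y\lambda_0\,dt,
\]
where $a^{\otimes2}=aa\trans$.
\end{Pro}

Let $K$ denote both a univariate kernel and its $d$-fold product. Put $K_h=h^{-d}K(\cdot/h)$ in the index and $K_b=b^{-1}K(\cdot/b)$ in time. For a signed measure $Q$, define
\begin{gather*}
R_Q(t,u)=Q\{K_h(U-u)Y(t)\},\qquad m_Q(t,u)=\frac{Q\{K_h(U-u)Y(t)W\}}{R_Q(t,u)},\\
L_Q(z,u)=Q\left\{\frac{\Delta K_b(Z-z)K_h(U-u)}{R_Q(Z,u)}\right\},\qquad g_Q=\frac{\partial L_Q}{L_Q},\\
\Psi_Q(\beta)=Q\{\Delta g_Q\otimes(W-m_Q)\}.
\end{gather*}
A hat will indicate $Q=P_n$ and a bar $Q=P$. Then $\wh L$ is the smoothed local Nelson--Aalen estimator, and the efficient estimating equation of ZML is exactly
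\begin{equation}\label{eq:eff}
\wh\Psi(\beta)=0.
\end{equation}

The barred quantities are deterministic smooths. For a function $\phi(t,u)$, put
\[
\cA\phi(t,u)=\frac{\int K_h(v-u)R(t,v)\phi(t,v)\,dv}{\bar R(t,u)},\qquad
\phi^b(z,u)=\int_0^\tau K_b(t-z)\phi(t,u)\,dt.
\]
Then $\bar m=\cA m$ and $\bar L=\bar\lambda^b$, where $\bar\lambda=\cA\lambda$. We will compare $\bar g$ with $g^*=\partial\lambda_0^b/\lambda_0^b$, a function of $(z,u)$ that depends on neither $\beta$ nor $h$.

\section{Asymptotics}\label{sec:asym}

All bounds in the following conditions are uniform in $t\in[0,\tau]$ and in $\beta$ in the parameter space $\cB$.

\begin{enumerate}[label=C\arabic*]
\item ({\itshape Kernel.}) The univariate $K$ is symmetric, decreases on $(0,\infty)$ and integrates to one. It has order $\nu$, meaning that $\int x^jK=0$ for $1\le j<\nu$ and $0<\int x^\nu K<\infty$. Moreover, $\int(1+x^2)(K^2+K'^2+K''^2)<\infty$.
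\item ({\itshape Bandwidths.}) $h\to0$, $b\to0$, $nh^{d+2}b\to\infty$ and $nh^{2\nu}\to0$.
\item ({\itshape Parameter.}) $\cB$ is compact, $\beta_0$ is an interior point, and $\Sigma$ is invertible.
\item ({\itshape Index density.}) The support $\cU_\beta$ of $f_\beta$ is compact and convex. On it, $f_\beta$ lies between positive constants and has a bounded gradient.
\item ({\itshape Risk sets.}) $E\{Y(t)\mid U=u\}$ and $E\{WY(t)\mid U=u\}$ have bounded derivatives in $u$ up to order two, and the former is bounded away from zero.
\item ({\itshape Hazard.}) $\lambda_0$ is bounded away from zero and has bounded derivatives in $(t,u)$ up to order two. We fix an extension to all $u\in\mathbb R^d$ with these properties.
\item ({\itshape Uniqueness.}) $\lambda$ has bounded derivatives in $(t,u)$ up to order two, and $\beta_0$ is the only zero in $\cB$ of $\Psi(\beta)=P\{\Delta g\otimes(W-m)\}$.
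\end{enumerate}

These are the conditions of ZML with fewer derivatives, subject to three comments.

First, we have written out what they use tacitly: uniformity in $\beta$, Taylor expansion along segments of the support, and C3. The finite horizon is forced by their assumption that the density of $T$ is bounded away from zero. The horizon and the interior point are explicit in the sequel by Zhao, Ma, Lin and Li (2020). Note that C3 and C4 make $X$ bounded.

Second, ZML describe $\lambda$ as the hazard of $T$ given $\beta\trans X$, and compute as if $T$ and $C$ were independent given $\beta\trans X$ for every $\beta$. In that case their $\lambda$ equals ours. In general the two may differ when $\beta\ne\beta_0$, and $\wh L$ estimates ours, so C7 is the reading that their argument requires. Theorem \ref{th:eff}(ii) below does not depend on this reading.

Third, a decreasing integrable kernel is nonnegative, so C1 forces $\nu=2$. Then C2 gives $nh^4\to0$ and $nh^{d+2}\to\infty$, whence $d=1$. The hypotheses of ZML thus admit only $d=1$, which is also the case for which their kernel calculations are written. We keep $d$ and $\nu$ general because only parts (a) and (c) of Lemma \ref{lem:bias} use these facts; see Section \ref{sec:discuss}.

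\medskip
Throughout, $n$ is large, $\lesssim$ hides a constant free of $n$, $\beta$ and the arguments of the functions involved, and $\iint$ is the Lebesgue integral over $(t,u)\in[0,\tau]\times\cU_\beta$. Put
\[
\eps=(nh^db)^{-1/2},\qquad r=|\theta|/h,\qquad \rho=n^{-1/2}+|\theta|.
\]
Condition C2 implies
\begin{equation}\label{eq:rates}
\eps=o(h),\qquad n^{-1/3}\le h\le n^{-1/(2\nu)},\qquad b\ge n^{-1},\qquad (1+r)n^{-1/2}\le\rho.
\end{equation}
We need one deterministic lemma and one probabilistic lemma.

\begin{Lem}\label{lem:bias}
Under C1--C6, the following hold on $[0,\tau]\times\cU_\beta$, uniformly in $\beta$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\bar R$, $\bar L$ and $\int_0^\tau K_b(t-z)dt$ are bounded below by a positive constant.
\item There is a function $e(u)$, depending on $n$ and $\beta$, with $0\le e\lesssim1$ and $\iint e\lesssim h$, such that
\[
|\bar R-R|+\frac{|\bar m-m|}{h}\lesssim e,\qquad
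\frac{|\bar\lambda-\lambda_0|}{h}+|\partial\bar\lambda-\partial\lambda_0|+|\bar g-g^*|\lesssim e+r.
\]
Also $|g^*-g_0|\lesssim b$ and, under C7, $|\bar g-g|\lesssim e+b$.
\item $\iint|\bar m-m|+(nh^d)^{-1}+\eps^4/h=o(n^{-1/2})$.
\end{enumerate}
\end{Lem}

Let $\kappa(o,o')\ge0$ be symmetric, with
\begin{equation}\label{eq:kappa}
\kappa\lesssim n\eps^2,\qquad \sup_o\int\kappa(o,o')\,dP(o')\lesssim1.
\end{equation}
For fixed $\ell\ge0$, a {\itshape star of degree $j$} is an integral
\[
V=\int H(o_0,\dots,o_\ell)\,dQ_0(o_0)\cdots dQ_\ell(o_\ell),\qquad |H|\lesssim\prod_{a=1}^\ell\kappa(o_0,o_a),
\]
in which $H$ is nonrandom, $j$ of the measures $Q_a$ equal $D$, and the others equal $P$. We write $\|V\|_q=(E|V|^q)^{1/q}$.

\begin{Lem}\label{lem:star}
If $\eps\le1$, a star of degree $j\ge1$ satisfies, for each fixed even $q$,
\[
|EV|\lesssim\eps^{2\lceil j/2\rceil},\qquad \|V-EV\|_q\lesssim n^{-1/2}\eps^{j-1}.
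\]
\end{Lem}

Up to a negligible error, $\wh\Psi$ is $h^{-1}$ times a finite sum of stars. The terms of degree two or more therefore fluctuate by $n^{-1/2}\eps/h$ at most, and $\eps/h\to0$ is precisely the condition $nh^{d+2}b\to\infty$. This leads to the following expansion.

\begin{Lem}\label{lem:expand}
Under C1--C6,
$\sup_{\beta\in\cB}|\wh\Psi(\beta)-\bar\Psi(\beta)-P_nS\eff|/\rho\to0$ in probability.
\end{Lem}

Let $\wh\beta\in\cB$ be any estimator that solves (\ref{eq:eff}) with probability tending to one, and let $\wh\theta$ be the vectorized lower block of $\wh\beta-\beta_0$.

\begin{Th}\label{th:consistency}
Under C1--C7, $\wh\beta\to\beta_0$ in probability.
\end{Th}

\begin{Th}\label{th:eff}
{\rm(i)} Under C1--C7,
\begin{equation}\label{eq:clt}
\sqrt n\,\wh\theta=\Sigma^{-1}\sqrt n\,P_nS\eff+o_p(1)\to N(0,\Sigma^{-1})
\end{equation}
in distribution, so $\wh\beta$ is efficient.

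{\rm(ii)} Under C1--C6 alone, with probability tending to one, (\ref{eq:eff}) has a root with $|\theta|\le n^{-2/5}$. Any sequence of such roots satisfies (\ref{eq:clt}).
\end{Th}

\section{Discussion}\label{sec:discuss}

Theorem \ref{th:eff}(i) is the main theorem of ZML. The estimator is unchanged: it is not trimmed, the sample is not split, and no observation is left out. The kernel may have unbounded support, and $nh^{d+2}b$ may diverge arbitrarily slowly. The reason no logarithmic factor appears in C2 is that uniform convergence is used only for quantities such as $\wh R$ and $\wh L$, whose errors are polynomially small, and never for $\partial\wh L$.

For $d\ge2$, C2 calls for a kernel of higher order, which cannot be monotone. Our proof covers any $d$ and any kernel satisfying the rest of C1, provided that $\int(1+x^2)(|K|+|K'|)<\infty$ and that the deterministic statements (a) and (c) of Lemma \ref{lem:bias} are assumed. In that setting (c) is a real restriction, because a higher order does not in general reduce the bias near the boundary of $\cU_\beta$. We do not claim that C2 alone suffices there.

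\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}
\setcounter{subsection}{0}

\subsection{Proof of Proposition \ref{pro:score}}

Differentiating the log likelihood gives the score $\int g_0\otimes W\,dM$ for $\theta$. The nuisance scores for the covariate law, the event hazard and the censoring law are, respectively, $a(X)$ with mean zero, $\int a(t,U_0)dM$ and $\int a(t,X)dM_c$, where $M_c$ is the censoring martingale. The score for $\theta$ differs from $S\eff$ by $\int g_0\otimes m\,dM$, which is of the second kind. Moreover, $S\eff$ is orthogonal to all three kinds: $E(S\eff\mid X)=0$, $E\{Y(t)(W-m)\mid U_0\}=0$, and $M$ is orthogonal to $M_c$. Hence $S\eff$ is the residual of the score after projection on the nuisance tangent space. Its variance follows from $d\langle M\rangle=Y\lambda_0\,dt$. \qed

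\subsection{Proof of Lemma \ref{lem:bias}}

(a) Recall that $K\ge0$ and $d=1$. The length of the interval $\cU_\beta$ is bounded below, because $f_\beta$ is bounded. A kernel centered in $\cU_\beta$, or in $[0,\tau]$, therefore puts mass at least $1/3$ on that interval. Since $R$ and $\lambda$ are bounded below, (a) follows.

(b) Monotonicity gives $\int x^2|K'|=2\int|x|K<\infty$. Put
\[
e(u)=h+\int(1+|s|)(|K|+|\nabla K|)(s)\,I(u+hs\notin\cU_\beta)\,ds.
\]
This function is bounded. The set of $u\in\cU_\beta$ with $u+hs\notin\cU_\beta$ has measure $O(h|s|)$, so $\iint e\lesssim h$. As $R$ is Lipschitz in $u$, we have $|\bar R-R|\lesssim e$.

Suppress $t$, and let $\phi$ have two bounded derivatives in $u$. For $u+hs\in\cU_\beta$,
\[
F(s):=R(u+hs)\{\phi(u+hs)-\phi(u)\}=hR(u)s\trans\partial\phi(u)+O(h^2|s|^2).
\]
Integrate over these $s$. Using $\int sK=0$, $-\int\nabla K\,s\trans=I_d$ and $|\partial\bar R|\lesssim1/h$, we obtain
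\begin{align*}
\bar R\,(\cA\phi-\phi)&=\int KF\,ds=O(he),\\
\bar R\,\partial\cA\phi&=-h^{-1}\int\nabla K\,F\,ds-(\cA\phi-\phi)\,\partial\bar R=R\,\partial\phi+O(e).
\end{align*}
Hence
\begin{equation}\label{eq:taylor}
|\cA\phi-\phi|/h+|\partial\cA\phi-\partial\phi|\lesssim e.
\end{equation}
Apply this to $\phi=m$ and $\phi=\lambda_0$. Since $|U-U_0|\lesssim|\theta|$, we have $|\lambda-\lambda_0|\lesssim|\theta|$, so $\cA(\lambda-\lambda_0)$ is $O(hr)$ and its gradient is $O(r)$. This proves the bounds for $\bar m$, $\bar\lambda$ and $\partial\bar\lambda$.

Smoothing in time multiplies $\lambda_0$ and $\partial\lambda_0$ by the same factor $\int_0^\tau K_b(t-z)dt$, up to $O(b)$. Thus $|g^*-g_0|\lesssim b$ by (a). The bound for $\bar g-g^*$ follows from
\[
\bar L\,(\bar g-g^*)=(\partial\bar\lambda-\partial\lambda_0)^b-g^*(\bar\lambda-\lambda_0)^b.
\]
Under C7, (\ref{eq:taylor}) applies to $\phi=\lambda$, and the same argument gives $|\bar g-g|\lesssim e+b$.

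(c) By (b), (\ref{eq:rates}) and $d=1$, all three terms are $O(h^2)$, and $nh^4\to0$. \qed

\subsection{Proof of Lemma \ref{lem:star}}

We may take $H$ to be scalar. Write $V=n^{-j}\sum_{\bf i}\xi_{\bf i}$, where ${\bf i}\in\{1,\dots,n\}^j$ and $\xi_{\bf i}$ is obtained by replacing the $j$ copies of $D$ by $\delta_{O_{i_1}}-P,\dots,\delta_{O_{i_j}}-P$. Then
\[
E(V-EV)^q=n^{-jq}\sum_{{\bf i}_1,\dots,{\bf i}_q}E\prod_{s=1}^q(\xi_{{\bf i}_s}-E\xi_{{\bf i}_s}).
\]
A summand vanishes if some index occurs only once, or if some ${\bf i}_s$ shares no index with the others. Consider any other summand. It has $v\le jq/2$ distinct indices. When multiplied out, it becomes a bounded number of integrals, against a power of $P$, of a product of $q$ copies of $H$ in which some variables with equal indices are identified.

Draw each copy of $H$ as a star-shaped graph with one edge for each factor $\kappa$, and glue the identified vertices. Bound $\kappa$ by $O(n\eps^2)$ on the edges outside a spanning forest, and integrate the forest leaf by leaf using (\ref{eq:kappa}). The integral is then $O\{(n\eps^2)^c\}$, where $c$ is the number of edges outside the forest.

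Gluing two vertices either joins two components and leaves $c$ unchanged, or increases $c$ by one. So $c$ is largest when all vertices with equal indices are glued, which takes $jq-v$ gluings. At least $q/2$ of them join components, because no star remains isolated. Thus $c\le jq-v-q/2$. There are $O(n^v)$ summands with $v$ distinct indices, and $n\eps^2\ge1$, so their total contribution is at most of order
\[
n^{v-jq}(n\eps^2)^{jq-v-q/2}=n^{-q/2}\eps^{2jq-2v-q}\le n^{-q/2}\eps^{(j-1)q}.
\]
For $EV$ there is a single star, with $v\le\lfloor j/2\rfloor$ and $c\le j-v$. The contribution is at most of order $n^{v-j}(n\eps^2)^{j-v}\le\eps^{2\lceil j/2\rceil}$. \qed

\subsection{Proof of Lemma \ref{lem:expand}}

We use Bernstein's inequality for a bounded real function $f$, together with the moment bound obtained by integrating it:
\begin{equation}\label{eq:bern}
\pr(|Df|>x)\le2\exp\left(\frac{-nx^2}{2Pf^2+2x\|f\|_\infty}\right),\qquad
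\|Df\|_q\lesssim\Big(\frac{Pf^2}{n}\Big)^{1/2}+\frac{\|f\|_\infty}{n}.
\end{equation}
We also use the following consequence of (\ref{eq:key}):
\begin{equation}\label{eq:orth}
|P\{\Delta a\otimes(W-\bar m)\}|\lesssim\iint|a|\,(|\theta|+|\bar m-m|).
\end{equation}

\noindent{\itshape Step 1: An envelope.}
Let $A$ exceed the diameter of the support of $W$, and put
\[
k(v)=\prod_{i=1}^d\Big\{\int_{v_i-A}^{v_i+A}(K^2+K'^2+K''^2)\Big\}^{1/2},\qquad k_h=h^{-d}k(\cdot/h).
\]
By C1, $k$ is even and bounded, and $\int\prod_i(1+v_i^2)k^2(v)\,dv<\infty$. The Cauchy--Schwarz inequality shows that $k$ is integrable and that, for $|a|\le A$,
\begin{equation}\label{eq:env}
|K|+|\nabla K|\lesssim k,\qquad |K(v+a)-K(v)|+|\nabla K(v+a)-\nabla K(v)|\lesssim|a|^{1/2}k(v).
\end{equation}
From now on, stars are formed with
\[
\kappa(O,O')=k_h(U-U')\{1+\Delta\Delta'|K_b(Z-Z')|\}.
\]
This satisfies (\ref{eq:kappa}) because $f_\beta$ and $R\lambda$ are bounded.

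\medskip\noindent{\itshape Step 2: Reduction to a polynomial.}
Put $\dot K_h=h^{-d}(\nabla K)(\cdot/h)$ and $\dot R_Q(t,u)=Q\{\dot K_h(U-u)Y(t)\}$. Then
\[
h\,\partial L_Q(z,u)=Q\left[\Delta K_b(Z-z)\left\{\frac{K_h(U-u)\dot R_Q(Z,u)}{R_Q^2(Z,u)}-\frac{\dot K_h(U-u)}{R_Q(Z,u)}\right\}\right].
\]
Insert this in $\Psi_Q$ and let $J=2\nu+2$. First for $x=R_Q$, and then for $x$ equal to the resulting version of $L_Q$, replace every factor $1/x$ by
\begin{equation}\label{eq:geom}
\frac1{\bar x}\sum_{i=0}^{J-1}\Big(1-\frac x{\bar x}\Big)^i=\frac1x\Big\{1-\Big(1-\frac x{\bar x}\Big)^J\Big\},
\end{equation}
where $\bar x$ is $\bar R$ or $\bar L$. The result $\wt\Psi_Q$ is a polynomial in $Q$. Each inner integration variable is joined to the outermost one by a factor $O(\kappa)$, and the remaining denominators are bounded below by Lemma \ref{lem:bias}(a). Putting $Q=P+D$ and multiplying out gives a finite sum
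\begin{equation}\label{eq:poly}
\wt\Psi_{P_n}=\bar\Psi+\T_1+\T_2+\cdots,\qquad h\T_j\text{ a finite sum of stars of degree }j.
\end{equation}

To compare $\wt\Psi_{P_n}$ with $\wh\Psi$, take $(t,z,u)=(Z_j,Z_i,U_i)$ and consider $Df$ for $f$ equal to each of
\[
K_h(U-u)Y(t),\quad \frac{\Delta K_b(Z-z)K_h(U-u)}{\bar R(Z,u)},\quad (|K_h|+|\dot K_h|)(U-u)\{1+\Delta|K_b(Z-z)|\}.
\]
In each case $\|f\|_\infty\lesssim n\eps^2$ and $P|f|\lesssim1$. Condition on $O_i$ and $O_j$, which contribute $O(\eps^2)$. By (\ref{eq:bern}) and $\eps\le h$, we get $\pr(|Df|>h^{1/2})\le2\exp(-c/h)$ for some $c>0$.

By (\ref{eq:env}) and (\ref{eq:rates}), these averages and all terms of (\ref{eq:poly}) are H\"older continuous in $\beta$, with exponent $1/2$ and a nonrandom constant polynomial in $n$. So there is a {\itshape grid} in $\cB$, of size polynomial in $n$, that approximates them within $1/n$. A union bound shows that, with probability tending to one, $|Df|\le2h^{1/2}$ for all $i$, $j$ and $\beta$. On this event, the first two choices of $f$ give $x/\bar x=1+O(h^{1/2})$ at each use of (\ref{eq:geom}), and the third bounds the sums of the absolute kernel weights. Hence $\wh\Psi$ is well defined and continuous on $\cB$, and
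\[
\sup_\cB|\wh\Psi-\wt\Psi_{P_n}|\lesssim h^{J/2-1}=h^\nu=o(n^{-1/2}).
\]

\noindent{\itshape Step 3: The terms of degree one and two.}
By (\ref{eq:geom}), $\wt\Psi_{P+sD}-\Psi_{P+sD}=O(s^J)$ as $s\to0$. So $\T_1$ and $\T_2$ are Taylor coefficients of $s\mapsto\Psi_{P+sD}$. If $g_j$ and $m_j$, $j=1,2$, are the coefficients of $s^j$ in $g_{P+sD}$ and $m_{P+sD}$, then
\begin{align*}
\T_1={}&D\{\Delta\bar g\otimes(W-\bar m)\}-P(\Delta\bar g\otimes m_1)+P\{\Delta g_1\otimes(W-\bar m)\},\\
\T_2={}&P\{\Delta g_2\otimes(W-\bar m)\}+D\{\Delta g_1\otimes(W-\bar m)\}\\
&-P(\Delta\bar g\otimes m_2)-D(\Delta\bar g\otimes m_1)-P(\Delta g_1\otimes m_1).
\end{align*}
At a point $(z,u)$, differentiation in $s$ gives $m_1=D\alpha$, $m_2=-m_1R_D/\bar R$ and $g_1=D\gamma$, where
\begin{gather*}
\alpha=\frac{K_h(U-u)Y(z)\{W-\bar m(z,u)\}}{\bar R(z,u)},\\
\gamma=\partial\int_0^\tau\omega(t)\{dN(t)-Y(t)\bar\lambda(t,u)dt\},\qquad
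\omega(t)=\frac{K_h(U-u)K_b(t-z)}{\bar R(t,u)\bar L(z,u)}.
\end{gather*}
Here $P\alpha=0$ and $P\gamma=0$. Writing $k_h$ for $k_h(U-u)$, we have
\[
|\alpha|\lesssim k_h,\qquad |\omega|+h|\partial\omega|\lesssim k_h|K_b(t-z)|,\qquad h|\gamma|\lesssim k_h\{1+|K_b(Z-z)|\}.
\]

\noindent{\itshape Step 4: The means are $o(\rho)$, uniformly in $\beta$.}
We have $E\T_1=0$. For $j\ge3$, Lemmas \ref{lem:star} and \ref{lem:bias}(c) give $|E\T_j|\lesssim\eps^4/h=o(n^{-1/2})$. For $\T_2$ we use
\[
E\int H\,d(D\times D)=n^{-1}\Big\{\int H(o,o)\,dP(o)-\int H\,d(P\times P)\Big\}.
\]
Since $\gamma$ depends on an observation only through $(Z,U,\Delta)$, the first two terms of $\T_2$ have total mean $P\{\Delta a\otimes(W-\bar m)\}$ for some function $a(t,u)$. By (\ref{eq:kappa}), $|a|\lesssim\eps^2/h\to0$, so this mean is $o(\rho)$ by (\ref{eq:orth}). The next two terms have means $O\{(1+r)/(nh^d)\}$, because $|\bar g|\lesssim1+r$ and $|\alpha|\lesssim h^{-d}$. The same bound holds for the last term once we show that
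\begin{equation}\label{eq:cross}
|P(\gamma\otimes\alpha)|\lesssim(1+r)h^{-d}.
\end{equation}

Put $v=(U-u)/h$. Note that $\alpha$ vanishes unless $Z\ge z$, and in that case
\[
\gamma=-\int_0^z\partial\omega\,\bar\lambda\,dt+\int_z^\tau\partial\omega\,(dN-Y\bar\lambda\,dt)-\int_0^\tau\omega Y\,\partial\bar\lambda\,dt,
\]
with $\bar\lambda=\bar\lambda(t,u)$. We apply Lemma \ref{lem:bias}(b) to each integral. The first is a function of $U$ of size $O(k_h/h)$, while
\[
|E(\alpha\mid U)|\lesssim k_h|m(z,U)-\bar m(z,u)|\lesssim hk_h(1+|v|).
\]
In the second, $\alpha$ depends only on $X$ and $Y(z)$, so $dN$ may be replaced by $Y\lambda_0(t,U_0)dt$ under the expectation, and
\[
|\lambda_0(t,U_0)-\bar\lambda(t,u)|\lesssim h(1+r+|v|).
\]
The third is $O\{(1+r)k_h\}$. Altogether $|P(\gamma\otimes\alpha)|\lesssim P\{(1+r+|v|)k_h^2\}$, which gives (\ref{eq:cross}). Finally, $(1+r)/(nh^d)=o(\rho)$ by Lemma \ref{lem:bias}(c) and (\ref{eq:rates}).

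\medskip\noindent{\itshape Step 5: The fluctuation is nearly constant in $\beta$.}
Let $G=\sum_{j\ge1}(\T_j-E\T_j)$. In each star $V$ of (\ref{eq:poly}), $\beta$ enters only through $K$ and $\nabla K$ at points $\beta\trans(X'-X)/h$, directly or inside $\bar R$ and $\bar L$. These points move by at most $Ar$ between $\beta_0$ and $\beta$. If $r\le1$, change one factor at a time and use (\ref{eq:env}). This shows that $V(\beta)-V(\beta_0)$ is $r^{1/2}$ times a star of the same degree $j$, with $\kappa$ taken at $\beta_0$. Lemma \ref{lem:star} gives
\begin{equation}\label{eq:incr}
\|(V-EV)(\beta)-(V-EV)(\beta_0)\|_q\lesssim r^{1/2}n^{-1/2}\eps^{j-1}.
\end{equation}
If $r>1$, the same bound follows by treating $\beta$ and $\beta_0$ separately. For $j\ge2$, the factor $\eps^{j-1}$ absorbs the factor $1/h$ in $\T_j$.

For $j=1$, write $\T_1=\T_1^*+Df$, where
\[
\T_1^*=D\{\Delta g^*\otimes(W-\bar m)\}-P(\Delta g^*\otimes m_1).
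\]
This is a sum of two stars with no factor $1/h$. It obeys (\ref{eq:incr}) by the same argument, since $g^*$ is bounded and Lipschitz in $u$. To bound $f$, apply Lemma \ref{lem:bias}(b) to the first two terms of $\T_1$, and (\ref{eq:orth}) with $a=\gamma$ to the third:
\[
|f(O)|\lesssim r+e(U)+\int_{\cU_\beta}k_h(U-u)e(u)\,du.
\]
Thus $\|f\|_\infty\lesssim1+r$ and $P|f|^2\lesssim h+r^2$. By (\ref{eq:bern}), $\|Df\|_q\lesssim n^{-1/2}(h^{1/2}+r)$.

Since $nh^3\ge1$, we have $r\le h^{1/2}n^{1/2}|\theta|$. Therefore
\[
\|G(\beta)-G(\beta_0)\|_q\lesssim n^{-1/2}(h^{1/2}+r^{1/2}+r)\lesssim h^{1/4}\rho.
\]
At each grid point, $|G(\beta)-G(\beta_0)|$ exceeds $h^{1/8}\rho$ with probability $O(h^{q/8})$. As $h\le n^{-1/(2\nu)}$, a union bound with $q$ large yields $\sup_\cB|G(\beta)-G(\beta_0)|/\rho=o_p(1)$.

\medskip\noindent{\itshape Step 6: The fluctuation at $\beta_0$.}
By Lemma \ref{lem:star}, $\eps=o(h)$ and the bound on $Df$, we have $G(\beta_0)=\T_1^*+o_p(n^{-1/2})$. Here $\T_1^*=D\psi$ for the uniformly bounded function
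\[
\psi=\Delta g^*\otimes(W-\bar m)-\iint K_h(U-u)Y(t)\Big\{g^*\otimes(W-\bar m)\frac{R}{\bar R}\lambda_0\Big\}(t,u)\,dt\,du.
\]
By Lemma \ref{lem:bias}(b), replacing $g^*$, $\bar m$ and $R/\bar R$ by $g_0$, $m$ and $1$ changes $\psi$ by $O(h+b)$ in $L^1(P)$. The new function tends to $S\eff$ whenever $U$ is interior to its support. By boundedness, $P|\psi-S\eff|^2\to0$. Since $PS\eff=0$, it follows that $G(\beta_0)=P_nS\eff+o_p(n^{-1/2})$. Together with Steps 2, 4 and 5, this proves the lemma. \qed

\subsection{Proof of Theorem \ref{th:consistency}}

Lemma \ref{lem:bias}(b) gives $\sup_\cB|\bar\Psi-\Psi|\lesssim h+b$. Each $\bar\Psi$ is continuous, hence so is $\Psi$. Lemma \ref{lem:expand} then gives $\sup_\cB|\wh\Psi-\Psi|=o_p(1)$, so $\Psi(\wh\beta)=o_p(1)$. By C3 and C7, $|\Psi|$ is bounded away from zero outside each neighborhood of $\beta_0$. \qed

\subsection{Proof of Theorem \ref{th:eff}}

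By Lemma \ref{lem:bias}(b), the map $\beta\mapsto m(t,U)$ into $L^1(dt\times P)$ is the uniform limit of the continuous maps $\beta\mapsto\bar m(t,U)$. It is therefore continuous. Under C7, the same holds for $\beta\mapsto g(t,U)$. Now write
\[
\bar\Psi=P\{\Delta g_0\otimes(W-m)\}+P\{\Delta g_0\otimes(m-\bar m)\}+P\{\Delta(\bar g-g_0)\otimes(W-\bar m)\}.
\]
In the first term, use (\ref{eq:key}) and
\[
\lambda_0(t,U_0)-\lambda_0(t,U)=-\lambda_0(t,U)\{g_0(t,U)\otimes W\}\trans\theta+O(|\theta|^2).
\]
The coefficient of $-\theta$ is $P\int_0^\tau\{g_0\otimes(W-m)\}(g_0\otimes W)\trans Y\lambda_0\,dt$. It is continuous in $\beta$, and it equals $\Sigma$ at $\beta_0$ because $E\{Y(t)(W-m)\mid U\}=0$. Bound the other two terms by (\ref{eq:orth}), Lemma \ref{lem:bias}(c) and $|\bar g|\lesssim1+r$. Combined with Lemma \ref{lem:expand}, this gives
\begin{equation}\label{eq:final}
\wh\Psi(\beta)=P_nS\eff-\Sigma\theta+O\Big(|\theta|\iint|\bar g-g_0|\Big)+o_p(\rho),
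\end{equation}
uniformly over any sequence of neighborhoods shrinking to $\beta_0$.

(i) Under C7, $\iint|\bar g-g_0|\lesssim h+b+\iint|g-g_0|$. The last integral tends to zero with $\theta$, by C4 and the continuity just shown. By Theorem \ref{th:consistency}, we may insert $\wh\beta$ in (\ref{eq:final}) to obtain
\[
\Sigma\wh\theta=P_nS\eff+o_p(n^{-1/2}+|\wh\theta|).
\]
As $\Sigma$ is invertible, $\wh\theta=O_p(n^{-1/2})$, and (\ref{eq:clt}) follows from the central limit theorem. By Proposition \ref{pro:score}, $\Sigma^{-1}S\eff$ is the efficient influence function.

(ii) On the ball $|\theta|\le n^{-2/5}$ we have $r\le n^{-1/15}$. Hence $\iint|\bar g-g_0|\lesssim h+r+b\to0$ without C7, and the argument of (i) applies to any root in this ball. By (\ref{eq:final}), the map $\theta\mapsto\theta+\Sigma^{-1}\wh\Psi(\beta)$ is $o_p(n^{-2/5})$ uniformly on the ball. With probability tending to one, it is therefore a continuous map of the ball into itself. Brouwer's theorem gives a fixed point, which is a root of (\ref{eq:eff}). \qed

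\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item Cattaneo, M. D., Crump, R. K. and Jansson, M. (2013). Generalized jackknife estimators of weighted average derivatives. {\itshape J. Amer. Statist. Assoc.} {\bf108}, 1243--1256.
\item Cox, D. R. (1972). Regression models and life-tables. {\itshape J. Roy. Statist. Soc. Ser. B} {\bf34}, 187--220.
\item Huang, M.-Y. and Chan, K. C. G. (2020). Sufficient dimension reduction with simultaneous estimation of effective dimensions for time-to-event data. {\itshape Statist. Sinica} {\bf30}, 1285--1311.
\item Huber, P. J. (1967). The behavior of maximum likelihood estimates under nonstandard conditions. {\itshape Proc. Fifth Berkeley Symp. Math. Statist. Probab.} {\bf1}, 221--233.
\item Li, K.-C., Wang, J.-L. and Chen, C.-H. (1999). Dimension reduction for censored regression data. {\itshape Ann. Statist.} {\bf27}, 1--23.
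\item Liu, N., Li, C., Gu, Y. and Liu, L. (2026). Stabilized higher-order influence functions: statistical theory of a class of bilinear forms. arXiv:2607.04743.
\item Pakes, A. and Pollard, D. (1989). Simulation and the asymptotics of optimization estimators. {\itshape Econometrica} {\bf57}, 1027--1057.
\item Serfling, R. J. (1980). {\itshape Approximation Theorems of Mathematical Statistics}. Wiley, New York.
\item Sun, Q., Zhu, R., Wang, T. and Zeng, D. (2019). Counting process-based dimension reduction methods for censored outcomes. {\itshape Biometrika} {\bf106}, 181--196. arXiv:1704.05046.
\item von Mises, R. (1947). On the asymptotic distribution of differentiable statistical functions. {\itshape Ann. Math. Statist.} {\bf18}, 309--348.
\item Xia, Y., Zhang, D. and Xu, J. (2010). Dimension reduction and semiparametric estimation of survival models. {\itshape J. Amer. Statist. Assoc.} {\bf105}, 278--290.
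\item Zhao, G., Ma, Y., Lin, H. and Li, Y. (2020). Semiparametric regression of mean residual life with censoring and covariate dimension reduction. arXiv:2011.04067.
\item Zhao, G., Ma, Y. and Lu, W. (2017). Efficient estimation for dimension reduction with censored data. arXiv:1710.05377. Journal version: {\itshape Statist. Sinica} {\bf32} (2022), 2359--2380. Our comparisons refer to the arXiv version.
\end{list}

\end{document}
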